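\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title[Elliptic summations for minuscule posets]{Elliptic summation formulas for minuscule posets and Selberg integrals of types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an elliptic analogue of Jackson's ${}_8W_7$ summation for every minuscule poset, including those of types $E_6$ and $E_7$. The sum runs over bounded plane partitions on the poset, and its value is a product with one factor for each element. By the same method we evaluate elliptic Selberg integrals on the Dynkin diagrams $D_n$, $E_6$ and $E_7$.
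\end{abstract}
\maketitle

\section{Introduction}

The theory of elliptic hypergeometric series began with the elliptic Jackson summation of Frenkel and Turaev \cite{ft}. A multivariable extension, summed over the partitions in a rectangle, was conjectured by Warnaar \cite{w1} and proved by Rosengren \cite{ro}. Van Diejen and Spiridonov \cite{ds} recognized it as the discrete form of an elliptic Selberg integral, which was later evaluated by Rains \cite{ra}. As Rosengren observed, few basic hypergeometric identities survive at the elliptic level. It has been a central question since then which multivariable ones do, and in particular for which root systems.

A Selberg integral can be attached to a root system in two ways. In the Macdonald--Morris identities there is one factor for each root. In the integrals proposed by Mukhin and Varchenko \cite{mv} there is one family of variables for each vertex of the Dynkin diagram, and adjacent families interact; see \cite{tv,w2} for type $A$. The discrete counterparts of the latter are sums over plane partitions. They go back to MacMahon, were extended to all minuscule posets by Proctor \cite{p}, and were deformed in the style of Macdonald polynomials by Okada \cite{o}.

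Two elliptic identities of the second kind are the closest predecessors of our work. One is the $A_n$ Selberg integral of Albion, Rains and Warnaar \cite{arw}. The other is the elliptic MacMahon formula of Borodin, Gorin and Rains \cite{bgr}, which has no Macdonald parameter. To our knowledge, no such evaluation has been found outside type $A$.

In this paper we give an elliptic summation, with a free Macdonald parameter, for every order ideal of every minuscule poset (Theorem \ref{sum}). This covers all Young diagrams and shifted shapes, as well as the exceptional posets with $16$ and $27$ elements. We also evaluate an integral for each extremal weight of each finite-dimensional irreducible representation of types $A_n$ and $D_n$, and for a family of type $E_6$ (Theorem \ref{int}). Finally, we extend the elliptic Selberg integral to $D_n$ and $E_7$ (Theorem \ref{sel}).

Our main tool is an integral transformation of van de Bult \cite{b}, which we use as a simple reflection. The idea of changing ranks one vertex at a time is familiar for linear quivers in supersymmetric gauge theory; see \cite{chm}. The difficulty is as follows. The transformation requires exactly four parameters at a vertex, and it hands four new parameters to each neighbour. One can continue only if two pairs cancel at each step. On a chain this is easy to arrange, as in \cite{arw}, but a vertex with three neighbours does not have three disjoint pairs to offer.

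We show that the problem is linear. It suffices to realize the relevant roots as integer vectors having four non-zero entries, all equal to $\pm1$. For $E_7$ we use an embedding of the scaled root lattice in $\Z^8$, together with all three half-periods of the elliptic curve. The resulting rule for moving parameters is modelled on the braid group action on $q$-characters \cite{c}.

The results have limits. We do not treat $E_8$, which has no minuscule weight, or non-simply laced diagrams. The exceptional sums have only one free parameter besides the two bases, the Macdonald parameter and the terminator. Theorem \ref{sum} contains the Frenkel--Turaev sum, but not the multivariable sum of \cite{ro}. The integral version of that sum is an ingredient in Theorem \ref{sel}.

\section{Notation and statement of results}

We fix $p$, $t^{1/2}$ and $c^{1/2}$, and define $q$ by
$$pq=tc^2.$$
We assume that $|p|,|q|,|t|,|c|<1$. We also assume that $p$, $t^{1/2}$, $c^{1/2}$ are multiplicatively independent, and denote the group they generate by $G$. All parameters described as free are taken to be generic. These restrictions can be removed afterwards by analytic continuation. Let
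$$E(x)=\prod_{j\geq0}(1-xp^j)(1-p^{j+1}/x),\qquad
\Ga(x)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx},$$
so that $\Ga(qx)=E(x)\Ga(x)$ and $\Ga(x)\Ga(pq/x)=1$. An exponent $\pm$ indicates a product over all choices of sign. For $n\geq0$ we put
$$(x)_n=\prod_{j=0}^{n-1}E(xq^j),\qquad (x)_{-n}=\frac1{(xq^{-n})_n}=\frac1{(pq/x)_n}.$$

A \emph{marked point} is a pair $\bx=(x,m)$ with $x\neq 0$ and $m\in\Z$. For $\bx=(x,m)$ and $\by=(y,n)$, let
\begin{gather*}
\delta(\bx)=\frac1{(x^2)_{2m}(x^{-2})_{-2m}},\qquad
\langle b;\bx\rangle=(bx)_m(b/x)_{-m},\\
\langle b;\bx,\by\rangle=(bxy)_{m+n}(bx/y)_{m-n}(by/x)_{n-m}(b/xy)_{-m-n}.
\end{gather*}
These are the factors acquired by $1/\Ga(x^{\pm2})$, $\Ga(bx^\pm)$ and $\Ga(bx^\pm y^\pm)$ when $x\mapsto xq^m$ and $y\mapsto yq^n$. They satisfy
\begin{equation}\label{br}
\langle b;\bx\rangle\langle pq/b;\bx\rangle=1,\qquad
\langle pb;\bx\rangle=x^{-2m}q^{-m^2}\langle b;\bx\rangle.
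\end{equation}

Let $R$ be an irreducible simply laced root system with $(\al,\al)=2$, simple roots $\al_i$, fundamental weights $\om_i$ and Weyl group $W$. We use Bourbaki's numbering, and write $i\sim j$ for adjacent vertices. For a weight $e$, let $\rho_e$ be half the sum of the positive roots orthogonal to $e$.

A \emph{frame} is a finite list of weights $e$, each equipped with a non-zero number $a_e$. We call $\si\in W$ \emph{tame} if $(\si e,\al_i)\in\{0,\pm1\}$ for all $e$ and $i$. A tame element determines a list of parameters at each vertex:
\begin{equation}\label{U}
U_i(\si)=\Big(a_e^{(\si e,\al_i)}\,c^{(\rho_{\si e},\al_i)}\ :\ (\si e,\al_i)\neq0\Big).
\end{equation}
The balancing condition for a weight $\mu$ at the vertex $i$ is
\begin{equation}\label{bal}
\prod_{u\in U_i(\si)}u=t^{(\si\mu,\al_i)}\,c^{|U_i(\si)|-4}.
\end{equation}

Let $\om=\om_o$ be minuscule. The corresponding \emph{minuscule poset} is
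$$P=\{\be\in R:(\om,\be)=1\}$$
with the usual order on roots. It is ranked by the height $|\be|$, and its least element is $\al_o$. We need the following facts from \cite{p,st}.
\begin{itemize}
\item Each order ideal $J$ is the set of positive roots made negative by a unique $\si_J\in W$. These elements are the shortest coset representatives modulo the stabilizer of $\om$.
\item Each $\be\in P$ has a \emph{colour} $i(\be)$, such that $\si_J=s_{i(\be)}\si_{J\setminus\be}$ and $\si_J\be=-\al_{i(\be)}$ whenever $\be$ is maximal in $J$.
\item If one element covers another, their colours are adjacent. Elements with equal or adjacent colours are comparable.
\end{itemize}

We say that a frame is \emph{adapted} to $\om$ if it satisfies the following conditions.
\begin{enumerate}
\item[(F1)] Its first member is $e_0=\om$, and $1\in W$ is tame. For each $\be\in P$, four of the numbers $(e,\be)$ are $\pm1$ and the others vanish.
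\item[(F2)] For $\mu=\om$ and $\si=1$, \eqref{bal} holds at all vertices up to a factor in $p^{\Z}$.
\item[(F3)] With $a_0=a_{e_0}$, the group $G$ contains neither $a_0^2$ nor $a_0a_e^{\pm1}$ for any other member $e$.
\end{enumerate}
We will see that every $\si_J$ is then tame and satisfies \eqref{bal} up to a power of $p$. In the next two formulas, one entry of each list is to be multiplied by the power of $p$ that makes \eqref{bal} exact. By quasi-periodicity, the choice of entry does not matter. This adjustment is needed only for $E_7$.

Fix an integer $N\geq0$ and put
$$w=q^{-N}t^{-1/2}c^{(\rho_\om,\al_o)-1}a_0,\qquad z_\be=wc^{|\be|}.$$
For $\pi:J\to\Z$, let $\bz_\be=(z_\be,\pi(\be))$ and $\bz_0=(w,0)$. Our summand is
\begin{multline}\label{Phi}
\Phi_J(\pi)=\prod_{\be}\Big(\delta(\bz_\be)\prod_{u\in U_{i(\be)}(\si_J)}\langle t^{1/2}u;\bz_\be\rangle\Big)
\prod_{i(\be)=o}\langle c;\bz_\be,\bz_0\rangle\\
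\times\prod_{\substack{\be<\ga\\ i(\be)=i(\ga)}}\frac{\langle t;\bz_\be,\bz_\ga\rangle}{\langle 1;\bz_\be,\bz_\ga\rangle}
\prod_{\substack{\be<\ga\\ i(\be)\sim i(\ga)}}\langle c;\bz_\be,\bz_\ga\rangle,
\end{multline}
where $\be$ and $\ga$ run over $J$. Finally, let $V_\be$ be the four-element list $U_{i(\be)}(\si_K)$, where $K$ is the ideal generated by $\be$.

\begin{theorem}\label{sum}
Every minuscule weight has an adapted frame. For any adapted frame and any order ideal $J\subseteq P$,
\begin{equation}\label{main}
\sum_\pi\Phi_J(\pi)=\prod_{\be\in J}\Bigg(\frac{(pqz_\be^2)_{2N}}{(tz_\be^2)_{2N}}
\prod_{u\in V_\be}\frac{(t^{1/2}z_\be/u)_N}{(pqt^{-1/2}z_\be/u)_N}\Bigg),
\end{equation}
where the sum is over all order-preserving maps $\pi:J\to\{0,1,\dots,N\}$.
\end{theorem}

The frames are written down in \S\ref{frames}. When $J$ has one element, the summand is
$$\frac{E(z^2q^{2n})}{E(z^2)}\frac{(z^2)_n(q/t)_n}{(q)_n(tz^2)_n}\,q^n\prod_u\frac{(t^{1/2}uz)_n}{(qt^{-1/2}z/u)_n},$$
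where $z=cw$ and one of the four numbers $t^{1/2}uz$ equals $q^{-N}$. This is the Frenkel--Turaev sum. When $t=1$, the last three products in \eqref{Phi} are trivial, and the weight is a product of local factors as in \cite{bgr}.

We turn to the integrals. Write
$$\Delta_k(z)=\frac{\big(\Ga(t)\prod_{j\geq1}(1-p^j)(1-q^j)\big)^k}{2^kk!}
\prod_{a<b}\frac{\Ga(tz_a^\pm z_b^\pm)}{\Ga(z_a^\pm z_b^\pm)}
\prod_{a=1}^k\frac1{\Ga(z_a^{\pm2})}\frac{dz_a}{2\pi\mathrm iz_a}.$$
Let $\la=\sum l_i\om_i$ be dominant, and choose $l_i$ free parameters $w_{ib}$ at each vertex $i$. Suppose that $\si$ is tame and that $\la-\si\mu=\sum k_i\al_i$ with integers $k_i\geq0$. Place $k_i$ variables $z_{ia}$ at the vertex $i$, and define
\begin{multline}\label{S}
S(\mu,\si)=\int\prod_i\Delta_{k_i}(z_i)\prod_{i,a}\Big(\prod_{u\in U_i(\si)}\Ga(t^{1/2}uz_{ia}^\pm)\prod_{b=1}^{l_i}\Ga(cw_{ib}^\pm z_{ia}^\pm)\Big)\\
\times\prod_{i<j,\ i\sim j}\ \prod_{a,b}\Ga(cz_{ia}^\pm z_{jb}^\pm).
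\end{multline}
The contour is the usual deformation of the unit circle, made precise in \S\ref{weyl}. Given a reduced expression $\si=s_{i_m}\dotsm s_{i_1}$, put
$$\si_r=s_{i_r}\dotsm s_{i_1},\qquad U^r=U_{i_r}(\si_r),\qquad n_r=-(\si_r\mu,\al_{i_r}),$$
\begin{equation}\label{Pi}
\Pi(\mu,\si)=\prod_{r=1}^m\Big(\prod_{j=1}^{n_r}\prod_{\{u,v\}\subset U^r}\Ga(t^juv)
\prod_{u\in U^r}\prod_{b=1}^{l_{i_r}}\Ga(t^{1/2}cuw_{i_rb}^\pm)\Big).
\end{equation}

\begin{theorem}\label{int}
The evaluation $S(\la,\si)=\Pi(\la,\si)$ holds in the following cases.
\begin{enumerate}
\item[(i)] $R$ is of type $A$ or $D$, the frame is \eqref{fAD} with $\mu=\la$, and $\la$ and $\si$ are arbitrary.
\item[(ii)] $R=E_6$, $\la=l\om_6$, the frame is \eqref{fE6}, and $\si=\si_J$ for an ideal $J$ in the poset of $\om_6$.
\end{enumerate}
\end{theorem}

In the last theorem, $o=1$ in types $A$ and $D$, and $o=7$ in type $E_7$. The highest root is denoted by $\theta$.

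\begin{theorem}\label{sel}
Let $R$ be of type $A$, $D$ or $E_7$, let $\la=0$ and $\mu=-k\al_o$, and let $\si$ be the shortest element with $\si\al_o=\theta$. Thus $\sum k_i\al_i=k\theta$. Use one of the following frames:
\begin{itemize}
\item in types $A$ and $D$, the frame \eqref{fAD}, but with both $a_1$ and $a_1'$ free;
\item in type $E_7$, the frame \eqref{fE6} with $l=k$, extended by $e_0$ with $a_{e_0}$ free.
\end{itemize}
Let $(t_1,\dots,t_4)=t^{1/2}U_o(1)$, let $t_5$ be free, and define $t_6$ by $t^{2k-2}t_1\dotsm t_6=pq$. Then the integral $S(\mu,\si)$, with the extra factor $\prod_a\Ga(t_5z_{oa}^\pm)\Ga(t_6z_{oa}^\pm)$ inserted, equals
$$\Pi(\mu,\si)\prod_{j=1}^k\Big(\Ga(t^j)\prod_{1\leq r<s\leq6}\Ga(t^{j-1}t_rt_s)\Big).$$
\end{theorem}

For $E_7$ this integral has dimension $17k$. For $A_1$ it is the elliptic Selberg integral \cite{ra}, which we take as known. Our other input is van de Bult's transformation \cite{b}. To state it, let
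$$I_k(t_1,\dots,t_4;y)=\int\Delta_k(z)\prod_{a=1}^k\Big(\prod_{r=1}^4\Ga(t_rz_a^\pm)\prod_j\Ga(cy_j^\pm z_a^\pm)\Big).$$
Here the contour $C$ is symmetric under inversion. It encloses all $p^{\Z_{\geq0}}q^{\Z_{\geq0}}$-multiples of the points $t_r$, the points $cy_j^{\pm1}$ and the curve $tC$, and it excludes their reciprocals.

\begin{lemma}[van de Bult]\label{vdb}
Let $k\geq m\geq0$, $y=(y_1,\dots,y_{k+m})$ and $t_1t_2t_3t_4=t^{2+m-k}$. Then
$$I_k(t_1,\dots,t_4;y)=\prod_{j=0}^{k-m-1}\prod_{r<s}\Ga(t^jt_rt_s)\prod_{r,j}\Ga(ct_ry_j^\pm)\cdot I_m(t/t_1,\dots,t/t_4;y).$$
\end{lemma}

\section{Frames}\label{frames}

The lists \eqref{U} are designed to change under a reflection exactly as the parameters in Lemma \ref{vdb} do.

\begin{lemma}\label{refl}
Let $\si$ and $s_i\si$ be tame.
\begin{enumerate}
\item[(a)] The list $U_i(s_i\si)$ consists of the reciprocals of $U_i(\si)$.
\item[(b)] For $j\sim i$, the list $U_j(s_i\si)$ is obtained by joining $U_j(\si)$ and $cU_i(\si)$, and then deleting some pairs with product $c^2$. The remaining lists are unchanged.
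\item[(c)] Suppose that $|U_i(\si)|=4$ and that \eqref{bal} holds for $\si$ at the vertex $i$. Then, at any vertex, \eqref{bal} holds for $\si$ if and only if it holds for $s_i\si$. The same is true modulo $p^\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one member of the frame. Write $a$ for its parameter and $e$ for its image under $\si$. If $(e,\al_i)=0$, then $s_ie=e$ and its entries do not change.

Suppose that $(e,\al_i)=\ep=\pm1$, and let $u=a^\ep c^{(\rho_e,\al_i)}$ be the entry at $i$. Since $s_i$ permutes the positive roots other than $\al_i$, we have $\rho_{s_ie}=s_i\rho_e$. The new entry at $i$ is therefore $1/u$, and the entries at vertices not adjacent to $i$ are unchanged.

Let $j\sim i$. Then $(s_ie,\al_j)=(e,\al_i+\al_j)$, so tameness leaves two cases.
\begin{itemize}
\item If $(e,\al_j)=0$, then $\al_j$ is simple in the subsystem orthogonal to $e$, so $(\rho_e,\al_j)=1$. The new entry at $j$ is $a^\ep c^{(\rho_e,\al_i+\al_j)}=cu$.
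\item If $(e,\al_j)=-\ep$, then $\al_i+\al_j$ is simple in that subsystem, so $(\rho_e,\al_i+\al_j)=1$. The old entry at $j$ and $cu$ then have product $c^2$, and there is no new entry.
\end{itemize}
This proves (a) and (b).

For (c), the claim at $i$ follows from (a). At $j\sim i$, adjoining $cU_i(\si)$ multiplies the left side of \eqref{bal} by $c^4t^{(\si\mu,\al_i)}$, and each deletion divides it by $c^2$. The right side changes in the same way.
\end{proof}

Assume (F1). If $(\si_J\om,\al_i)\neq0$, then $\si_J^{-1}\al_i\in\pm P$. Otherwise $s_i\si_J$ lies in the same coset as $\si_J$, and $\si_J^{-1}\al_i$ is a simple root by Deodhar's lemma. Hence every $\si_J$ is tame. If $\be$ is maximal in $J$, then $|U_{i(\be)}(\si_J)|=4$. By Lemma \ref{refl}, balancing therefore passes from $\si=1$ to all $\si_J$.

We now construct the frames. Let $d$ be the number of members, and let $\rho$ be half the sum of the positive roots. Since $(\rho_e,\al_i)=1$ whenever $(e,\al_i)=0$, condition \eqref{bal} for $\si=1$ can be written
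\begin{equation}\label{lin}
\prod_ea_e^{(e,\al_i)}=t^{(\mu,\al_i)}c^{(\xi,\al_i)},\qquad \xi=(d-4)\rho-\sum_e\rho_e.
\end{equation}
Note that $\xi=\frac12\sum_{\ga>0}(m_\ga-4)\ga$, where $m_\ga$ is the number of members not orthogonal to $\ga$.

\subsection*{Two copies of the vector weights}
In type $A_{n-1}$ or $D_n$, take each of the standard vectors $\ep_1,\dots,\ep_n$ twice, with parameters $a_j$ and $a_j'$. Every $\si$ is tame, every list has four entries, and $\xi=0$. Writing $\mu=\sum\mu_j\ep_j$, we solve \eqref{lin} by
\begin{equation}\label{fAD}
a_ja_j'=At^{\mu_j},\qquad 1\leq j\leq n.
\end{equation}
Here the $a_j$ are free. The constant $A$ is free in type $A$, while $A=-1$ in type $D$. Explicitly, in type $D_n$,
\begin{gather*}
U_j(1)=\big(c^{j+1-n}a_j,\ c^{j+1-n}a_j',\ c^{n-1-j}/a_{j+1},\ c^{n-1-j}/a_{j+1}'\big),\qquad j<n,\\
U_n(1)=(a_{n-1},a_{n-1}',a_n,a_n').
\end{gather*}
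Since $-1\notin G$, this frame with $\mu=\om_1=\ep_1$ is adapted to $\om_1$.

\subsection*{Rectangles and shifted staircases}
Let $\om=\om_k$ in type $A_{n-1}$, or $\om=\om_n$ in type $D_n$. Then $P$ consists of the roots $\ep_i-\ep_j$ with $i\leq k<j$, or of the roots $\ep_i+\ep_j$ with $i<j$, respectively. The list $(\om,\om,\ep_1,\dots,\ep_n)$ satisfies (F1). Denote its parameters by $(a_0,a_0',b_1,\dots,b_n)$.

In type $A$, \eqref{lin} determines $b_2,\dots,b_n$ in terms of the free parameters $a_0,a_0',b_1$. Each $b_j$ lies in $b_1G$ or in $a_0a_0'b_1G$. In type $D$, it determines $b_j\in b_1G$ and $a_0'\in a_0^{-1}b_1^{-2}G$ in terms of the free parameters $a_0,b_1$. In both cases (F3) holds.

\subsection*{The exceptional cases}
Define weights $e_0,\dots,e_7$ of $E_7$ by the following table of the numbers $(e_j,\al_i)$:
$$\begin{array}{c|rrrr|rrrr}
&e_0&e_1&e_2&e_3&e_4&e_5&e_6&e_7\\\hline
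\al_1&0&0&-1&1&0&-1&0&-1\\
\al_2&0&0&0&0&1&-1&-1&1\\
\al_3&0&0&0&0&-1&1&-1&1\\
\al_4&0&0&0&0&1&1&1&-1\\
\al_5&0&0&0&0&-1&-1&1&1\\
\al_6&0&-1&1&0&0&0&-1&-1\\
\al_7&1&1&-1&-1&0&0&0&0
\end{array}$$
The Gram matrix of the rows is twice the Cartan matrix. Every root therefore corresponds to an integer vector of squared length $4$. Such a vector has either four entries $\pm1$ or a single entry $\pm2$. Since $e_0=\om_7$, the roots in $P$ have first entry $1$, and (F1) follows.

The first four entries of each row sum to zero, so an entry $\pm2$ can occur only among the last four. The corresponding positive roots are
$$e_4=\al_2+\al_4,\quad e_5=\al_3+\al_4,\quad e_6=\al_4+\al_5,\quad e_7=\al_2+\al_3+\al_4+\al_5.$$
Thus $\xi=-\frac32(e_4+e_5+e_6+e_7)$. Let $x$ be free and put
\begin{equation}\label{fE7}
\begin{split}
(a_{e_0},\dots,a_{e_3})&=x\,(t,-1,\sqrt p,-\sqrt p),\\
(a_{e_4},\dots,a_{e_7})&=c^{-3/2}(\sqrt p,-1,-\sqrt p,1).
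\end{split}
\end{equation}
Substitution shows that \eqref{lin} holds for $\mu=\om_7$, up to the factors $p^{-1}$, $p$, $p^{-1}$ at the vertices $3$, $4$, $7$. None of $-1$ and $\pm\sqrt p$ lies in $G$, so (F3) holds as well.

For $E_6$, delete the row $\al_7$ and the column $e_0$. Then $-e_1=\om_6$, and the formula for $\xi$ is unchanged. The parameters
\begin{equation}\label{fE6}
\begin{split}
(a_{e_1},a_{e_2},a_{e_3})&=x\,(-t^{-l},1,1),\\
(a_{e_4},\dots,a_{e_7})&=c^{-3/2}(-1,1,-1,1)
\end{split}
\end{equation}
solve \eqref{lin} exactly for $\mu=l\om_6$. We may replace $(e_1,a_{e_1})$ by $(-e_1,1/a_{e_1})$ without changing the lists. After this replacement, (F1) holds as before, and for $l=1$ the frame is adapted to $\om_6$.

Up to diagram automorphisms, we have now covered all minuscule weights. This proves the first assertion of Theorem \ref{sum}.

\section{Proof of Theorem \ref{sum}}

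We will use induction on $J$. The inductive step is a terminating form of Lemma \ref{vdb}. For a list $T$ of numbers and lists $Z$, $Y$ of marked points, write
$$F(T;Z;Y)=\prod_{\bz\in Z}\Big(\delta(\bz)\prod_{b\in T}\langle b;\bz\rangle\prod_{\by\in Y}\langle c;\bz,\by\rangle\Big)
\prod_{\{\bz,\bz'\}\subset Z}\frac{\langle t;\bz,\bz'\rangle}{\langle1;\bz,\bz'\rangle}.$$

\begin{lemma}\label{disc}
Let $T=(t_1,\dots,t_4)$ and $z_1,\dots,z_k$ be generic, subject to $t_1t_2t_3t_4=t$ and $t_1z_k=q^{-N}$. Let $0\leq f_j\leq g_j$ be integers, $1\leq j\leq k$, with $g_k=N$. Let $Y$ consist of the points $(z_j/c,f_j)$ for $j\leq k$ and $(cz_j,g_j)$ for $j<k$. Then
\begin{multline}\label{dd}
\sum_{n_1,\dots,n_k}F\big(T;(z_j,n_j)_{j\leq k};Y\big)\\
=K\prod_{r=1}^4\prod_{\by\in Y}\langle ct_r;\by\rangle\sum_{n_1,\dots,n_{k-1}}F\big(t/T;(z_j,n_j)_{j<k};Y\big),
\end{multline}
where $f_j\leq n_j\leq g_j$ in both sums and
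$$K=\frac{(pqz_k^2)_{2N}}{(tz_k^2)_{2N}}\prod_{r=1}^4\frac{(tz_k/t_r)_N}{(pqz_k/t_r)_N}.$$
\end{lemma}

\begin{proof}
We take residues in the manner of \cite{ds}. Apply Lemma \ref{vdb} with $m=k-1$ and with $y$ consisting of
$$y_j=\eta_jz_jq^{f_j}/c\quad(j\leq k),\qquad y_j'=cz_jq^{g_j}\quad(j<k).$$
Multiply both sides by $\prod_j(1-\eta_j)$ and let each $\eta_j\to1$.

On the left, $\Ga(cy_j/z)$ has poles at $z=\eta_jz_jq^n$, $n\geq f_j$, inside the contour. The factor $\Ga(cz/y_j')$, or $\Ga(t_1z)$ when $j=k$, has poles at $z=z_jq^n$, $n\leq g_j$, outside it. These poles collide for $f_j\leq n\leq g_j$, and so do their reciprocals. By genericity there are no other collisions.

Move the contour across the colliding inner poles and their reciprocals. A residue taken in the $j$th progression has a simple pole at $\eta_j=1$. Two variables cannot occupy the same progression, since $1/\Ga(z/z')\Ga(z'/z)$ vanishes for $z/z'\in q^\Z$. Hence only those terms survive in which each of the $k$ progressions, or its reciprocal, is occupied once.

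Up to a constant, the limit is thus the sum of the values of the integrand at the points $(z_jq^{n_j})_j$. In these values each singular factor $\Ga(q^{-n})$ is replaced by
$$\lim_{\eta\to1}(1-\eta)\Ga(\eta q^{-n})=\frac{(1)_{-n}}{\prod_{j\geq1}(1-p^j)(1-q^j)}.$$
This is the left side of \eqref{dd}, times a non-zero constant that is independent of $f_1,\dots,f_k$ and $g_1,\dots,g_{k-1}$.

On the right, the same argument applies to the first $k-1$ progressions. The pole at $\eta_k=1$ comes from the prefactor $\Ga(ct_1y_k)$. We conclude that \eqref{dd} holds with some $K$ independent of those integers.

To compute $K$, set all these integers equal to $0$. Then $K$ equals the left side of \eqref{dd}, which is now a sum over $n_k$ alone. By \eqref{br},
$$\langle t;\bz,(x,0)\rangle\,\langle c;\bz,(cx,0)\rangle\,\langle c;\bz,(x/c,0)\rangle=\langle1;\bz,(x,0)\rangle.$$
All factors involving $z_1,\dots,z_{k-1}$ therefore cancel, and $K$ is the same as for $k=1$. For $k=1$, take $f_1=N$ in \eqref{dd}. Each side has a single term, and with $z=z_k$ we find
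$$K=\frac{(c^2/z^2)_{-2N}}{(z^{-2})_{-2N}}\prod_{r=1}^4\frac{(t_r/z)_{-N}}{(c^2t_r/z)_{-N}}.$$
This is the stated value.
\end{proof}

We will apply this lemma at special parameter values, so we check that all symbols involved are finite and non-zero. A theta function vanishes only on $p^\Z$. By (F3), an argument containing $w^{\pm2}$, or $a_e^{\pm1}w^{\pm1}$ for a member $e$ other than the first, lies outside $G$. Up to powers of $p$, every other argument has the form $c^mq^j$ or $tc^mq^j$. It lies in $p^\Z$ only if $(m,j)=(0,0)$ or $(m,j)=(2,-1)$, respectively. The only symbols that could contain such an argument are
\begin{gather*}
(1)_{\pi(\be)-\pi(\ga)},\qquad(tc^2)_{\pi(\ga)-\pi(\be)}\qquad(\be<\ga),\\
(1)_{-\pi(\be)},\qquad(q^{-N})_{\pi(\be)},\qquad(tc^2q^N)_{-\pi(\be)}.
\end{gather*}
None of them does when $\pi$ is order-preserving with values in $\{0,\dots,N\}$.

The case $J=\emptyset$ of \eqref{main} is trivial. Let $\be$ be maximal in $J$, and write $i=i(\be)$ and $J'=J\setminus\be$. Let $\be_1<\dots<\be_k=\be$ be the elements of $J$ with colour $i$. We adjoin a least element $0$, with marked point $\bz_0$ and $\pi(0)=0$. By a \emph{neighbour} we mean an element of $J$ whose colour is adjacent to $i$. If $i=o$, we also count $0$ as a neighbour.

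We have $\si_J\om=\om-\sum_{\ga\in J}\al_{i(\ga)}$ and $(\si_J\om,\al_i)=-1$. Hence there are $2k-1$ neighbours. The same count for the ideal generated by $\be_j$ shows that one neighbour lies below $\be_1$, and that two lie between $\be_j$ and $\be_{j+1}$. Call the first one $\ga_1^-$.

Fix the values of $\pi$ on all elements whose colour is not $i$. The possible choices are the same for $J$ and $J'$, since one may always take $\pi(\be)=N$. Every element covering or covered by some $\be_j$ is a neighbour. We can therefore name the two neighbours between $\be_j$ and $\be_{j+1}$ in such a way that
$$\ga_j^+\text{ covers }\be_j,\qquad\be_{j+1}\text{ covers }\ga_{j+1}^-,\qquad\pi(\ga_j^+)\leq\pi(\ga_{j+1}^-).$$
Indeed, if they are comparable, we let $\ga_j^+$ be the smaller one. Otherwise both cover $\be_j$ and both are covered by $\be_{j+1}$, and we order them by the values of $\pi$.

Put $z_j=z_{\be_j}$, $f_j=\pi(\ga_j^-)$, $g_j=\pi(\ga_j^+)$ for $j<k$, and $g_k=N$. The marked points of the neighbours then form the list $Y$ of Lemma \ref{disc}. Moreover, $\pi$ is order-preserving exactly when $f_j\leq\pi(\be_j)\leq g_j$ for all $j$.

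Let $T=t^{1/2}U_i(\si_J)$. Balancing gives $t_1t_2t_3t_4=t$. The proof of Lemma \ref{refl} shows that $\rho_{\si_J\om}=\si_J\rho_\om$, so the entry of $U_i(\si_J)$ coming from $e_0$ is $a_0^{-1}c^{-(\rho_\om,\be)}$. We leave this entry untouched when adjusting by powers of $p$, and let $t_1$ be the corresponding entry of $T$. Since
$$(\rho_\om,\be)=(\rho_\om,\al_o)+|\be|-1,$$
the definition of $w$ gives $t_1z_k=q^{-N}$.

The factors of $\Phi_J$ that involve the colour $i$ are precisely the summand on the left of \eqref{dd}. By continuity, we may apply that identity. It removes $\be$, inverts the list at $i$, and adjoins $cU_i(\si_J)$ to the list at each adjacent vertex. By \eqref{br}, a pair of entries with product $c^2$ contributes $1$. Also by \eqref{br}, the contribution of a list depends only on its entries modulo $p^\Z$ and on their exact product. Lemma \ref{refl} thus identifies the new summand with $\Phi_{J'}$. Summing over the remaining values of $\pi$, we obtain
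$$\sum_\pi\Phi_J(\pi)=K\sum_\pi\Phi_{J'}(\pi).$$

Finally, an element of $J$ that is not below $\be$ or equal to it is incomparable with $\be$. Its colour is then neither equal nor adjacent to $i$. Hence $U_i(\si_J)=V_\be$, and $K$ is the factor belonging to $\be$ in \eqref{main}. The induction is complete.

\section{Weyl group symmetry}\label{weyl}

We first specify the contour in \eqref{S}. Call a frame \emph{non-resonant} if none of the products $a_e^{\pm1}a_f^{\pm1}$ is an element of $G$ with a negative exponent of $t$. Here $e=f$ is allowed, and exponents refer to the generators $p$, $t^{1/2}$, $c^{1/2}$.

All frames in Theorems \ref{int} and \ref{sel} are non-resonant. Indeed, each such product involves a free parameter, or lies in $-G$, or is a power of $c$.

Let $M$ be the monoid generated by $p,q,t,c$. Let $X$ be the set of $M$-multiples of all the numbers $t^{1/2}u$ and $cw_{ib}^{\pm1}$ that occur in the computation. For Theorem \ref{sel}, we include $t_5$ and $t_6$ as well. Elements of $M$ have non-negative exponent of $t$. Non-resonance and genericity therefore give $X\cap X^{-1}=\emptyset$. For generic parameters we may also assume that $X$ misses the unit circle.

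Only finitely many $x\in X$ satisfy $|x|>1$. Let $C$ consist of the unit circle and, for each such $x$, two small curves. The first is the circle $|z/x-1|=r_x$, positively oriented. The second is its image under $z\mapsto1/z$, negatively oriented. Choose the radii so that $r_x\ll r_{x'}$ whenever $|x|>|x'|$. Then $C$ winds once around $X$ and around $gC$ for each $g\in M\setminus\{1\}$, and it excludes their reciprocals. We integrate every variable over $C$.

\begin{proposition}\label{sym}
Consider a non-resonant frame, and let $\si$ and $s_i\si$ be tame. Suppose that $|U_i(\si)|=4$, that \eqref{bal} holds at $i$, and that $n=-(\si\mu,\al_i)$ satisfies $0\leq n\leq k_i$. Then
$$S(\mu,\si)=\prod_{j=1}^n\prod_{\{u,v\}\subset U_i(\si)}\Ga(t^juv)\prod_{u\in U_i(\si)}\prod_{b=1}^{l_i}\Ga(t^{1/2}cuw_{ib}^\pm)\cdot S(\mu,s_i\si).$$
\end{proposition}

\begin{proof}
Fix the variables at all other vertices on $C$. The integral at the vertex $i$ is $I_{k_i}(t^{1/2}U_i(\si);y)$, where $y$ consists of the $w_{ib}$ and the variables at the adjacent vertices. The number of these is
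$$l_i+\sum_{j\sim i}k_j=2k_i-n.$$
The contour $C$ is admissible on both sides of Lemma \ref{vdb}, which we apply with $m=k_i-n$. This is the number of variables at $i$ in $S(\mu,s_i\si)$.

The list at $i$ is inverted, and each adjacent variable $z$ acquires the factors $\Ga(t^{1/2}cuz^\pm)$ for $u\in U_i(\si)$. If $uu'=c^2$, then $\Ga(t^{1/2}uz^\pm)\Ga(t^{1/2}u'z^\pm)=1$. By Lemma \ref{refl}, we obtain the integrand of $S(\mu,s_i\si)$, times the stated prefactor.
\end{proof}

In types $A$ and $D$, the frame \eqref{fAD} exists for every weight $\mu$ of the representation with highest weight $\la$. Proposition \ref{sym} then says that $S(\mu,\si)$ is independent of $\si\in W$, up to explicit gamma factors. The two integral theorems are the cases in which this symmetry leads to a known integral.

\begin{proof}[Proof of Theorem \ref{int}]
By \S\ref{frames}, every $\si_r$ is tame and balanced, and $U^r$ has four entries. In case (ii) we use that every $\si_r$ has the form $\si_{J'}$. Since the expression for $\si$ is reduced and $\la$ is dominant, $n_r\geq0$. Since each $\si_r\la$ is a weight of the representation with highest weight $\la$, all numbers of variables are non-negative. Applying Proposition \ref{sym} to $\si_m,\dots,\si_1$ gives $S(\la,\si)=\Pi(\la,\si)S(\la,1)$. The last integral has no variables and equals $1$.
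\end{proof}

\begin{proof}[Proof of Theorem \ref{sel}]
For $A_1$ there is nothing to prove. Otherwise, let $R'$ be the root system obtained by deleting the vertex $o$. The restriction of $-\al_o$ to $R'$ is a minuscule weight $\om'$, and $\si$ is the element belonging to the full poset of $\om'$.

The frame is balanced for $\mu$ at all vertices of $R'$. In types $A$ and $D$, every element of $W$ is tame and all lists have four entries. In type $E_7$, the corresponding conditions at the vertices of $R'$ hold as for $E_6$. Moreover, each $\si_r^{-1}\al_7$ lies in the poset of $\om_7$, so $\si_r$ is tame.

We may thus apply Proposition \ref{sym} along the reduced word, with $n_r=k$ at each step. No reflection takes place at $o$, so the extra factor is carried along unchanged. The integral becomes $\Pi(\mu,\si)$ times
$$\int\Delta_k(z)\prod_{a=1}^k\prod_{r=1}^6\Ga(t_rz_a^\pm),\qquad t^{2k-2}t_1\dotsm t_6=pq.$$
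By \cite{ra}, this equals $\prod_{j=1}^k\big(\Ga(t^j)\prod_{r<s}\Ga(t^{j-1}t_rt_s)\big)$.
\end{proof}

\end{document}
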